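\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}
\def\o{\omega}\def\L{\Lambda}\def\D{\Delta}\def\l{\lambda}
\def\r{\rho}\def\e{\varepsilon}\def\k{\kappa}\def\s{\sigma}
\def\one{\mathbf 1}\def\sm{\setminus}
\def\GG{\mathcal G}\def\EE{\mathcal E}\def\FF{\mathcal F}\def\gr{\mathfrak g}
\def\bx{\boldsymbol x}\def\by{\boldsymbol y}

\begin{document}

\title{Gibbsian representation for point processes without quasilocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which stationary marked point processes in $\R^d$ can be described by an almost surely convergent translation-invariant potential. First, there is a single isometry-invariant multi-body potential whose stationary Gibbs processes of finite intensity are exactly those with a Papangelou intensity. Second, a stationary process has an invariant hyperedge potential with absolutely-summable energy differences if and only if its conditional laws in bounded windows have Poisson densities. This covers the time-evolved Widom--Rowlinson model in all regimes, determinantal processes, $\mathrm{Sine}_\beta$ and perturbed lattices.

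Third, absolute summability cannot be required of the energies themselves. There are processes arbitrarily close to the Poisson process which are not Gibbs, in the sense of Dereudre, Drouilhet and Georgii, for any invariant potential. On the lattice, our first result shows that every stationary field of finite energy is weakly Gibbsian for one and the same invariant potential, summed over growing cubes.
\end{abstract}

\maketitle

\section{Introduction}
Many point processes are given without a Hamiltonian. They arise by thinning, displacing or recoloring other processes, or as limits of random spectra. The representation problem asks which of them are nevertheless Gibbs processes, for a potential that is translation invariant and converges as well as possible.

The classical answers assume that conditional probabilities depend continuously on the boundary condition. On the lattice, Kozlov \cite{Ko74} then obtains an absolutely-summable potential. Sullivan \cite{Su73} obtains an invariant one, for which only the energy differences are summable. Barbieri, G\'omez, Marcus, Meyerovitch and Taati \cite{BGMMT} showed that, in the uniform norm, the two conclusions cannot be combined. For point processes, vacuum potentials were studied by Kozlov \cite{Ko76} and Gl\"otzl \cite{Gl80}. Our starting point is the work of Jahnel and K\"ulske \cite{JK}. They resum the vacuum potential of a uniformly log-quasilocal specification into a hyperedge potential \cite{DDG}. For translation invariance they also need the modulus of continuity to satisfy $\sum_n n^d\k(n)<\infty$.

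Transformed processes often fail to be quasilocal, and the failure can occur at almost every configuration \cite{JK16}. Dobrushin proposed to describe such measures by potentials that converge almost surely. On the lattice this was achieved for almost surely quasilocal measures \cite{MRV,KLR}, for projections and renormalizations at low temperature \cite{DS,BKL}, and for joint measures of disordered systems \cite{Ku01}. For determinantal processes, a Gibbsian description was obtained under additional hypotheses in \cite{GY}. Each of these results uses either continuity or the structure of a model.

We show that neither is needed. The only obstruction to an invariant representation is the obvious one: conditional laws must have densities. For processes with a Papangelou intensity, the potential does not even have to depend on the process. We also show that the strongest form of summability, the one in \cite{DDG}, is in general incompatible with translation invariance, even almost surely.

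Our results concern almost all boundary conditions, so they do not replace representations of a given specification at every configuration. They also come with no stability bound or variational principle. Indeed, Theorem~\ref{Universal} shows that almost sure convergence of an invariant potential cannot, by itself, imply the usual variational principle.

Section~\ref{Sec2} fixes the setting. Section~\ref{Sec3} states the main results, Theorems~\ref{Universal}, \ref{Summable} and~\ref{NoGo}. Section~\ref{Sec4} applies them to transformed and rigid processes and gives the lattice version. All proofs are collected in Section~\ref{Proofs}.

\section{Gibbs point processes}\label{Sec2}
\subsection{Setup}
Let $d\ge1$, and let $E$ be a Polish mark space with a probability measure $F$. We write $\bx=(x,\s)\in\R^d\times E$ and $d\bx=dx\,F(d\s)$. A \emph{configuration} $\o$ is a set of marked points whose positions are distinct and locally finite. Distances, isometries and inclusions in subsets of $\R^d$ always refer to positions. The restriction of $\o$ to $\L$ is $\o_\L$, and it generates the $\s$-algebra $\FF_\L$. We write $\L\Subset\R^d$ for bounded Borel sets, $B_r(u)$ for closed balls, and $B_r=B_r(0)$. The Poisson process with intensity $d\bx$ is $\Pi$.

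By a \emph{stationary process} we mean a translation-invariant probability measure $P$ on configurations with $P(\o=\emptyset)=0$. Its marginal in $\L$ is $P_\L$.

\subsection{Conditional densities and Papangelou intensities}
\begin{defn}[Conditional densities]
$P$ has \emph{conditional densities} if $P\ll R_\L:=\Pi_\L\otimes P_{\L^c}$ for every $\L\Subset\R^d$. We then put $\r_\L=dP/dR_\L$.
\end{defn}
The family $(\r_\L)$ is an almost surely defined Poisson modification in the language of \cite{JK}. It need not be positive, not even at the vacuum.

\begin{defn}[Papangelou intensity]
A measurable function $\l\ge0$ is a \emph{Papangelou intensity} of $P$ if, for all measurable $\varphi\ge0$,
\begin{equation}\label{GNZ}
\E\sum_{\bx\in\o}\varphi(\bx,\o\sm\bx)=\E\int\varphi(\bx,\o)\,\l(\bx,\o)\,d\bx .
\end{equation}
\end{defn}
In that case $P$ has conditional densities, and for $\o_\L=\{\bx_1,\dots,\bx_m\}$,
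\begin{equation}\label{NZ}
\r_\L(\o)=\r_\L(\o_{\L^c})\prod_{i=1}^m\l\big(\bx_i,\o_{\L^c}\cup\{\bx_1,\dots,\bx_{i-1}\}\big),\qquad\r_\L(\o_{\L^c})>0,
\end{equation}
$R_\L$-almost surely, see \cite{NZ,MWM}. For stationary $P$ we take $\l$ to be translation invariant, using the density of the reduced Palm measure with respect to $F\otimes P$.

\section{Hyperedge potentials and the representation theorems}\label{Sec3}
\subsection{Hyperedge potentials}
\begin{defn}[Potential]
A \emph{potential} is a measurable function $\Phi(\eta,\o)\in(-\infty,\infty]$ of a finite non-empty configuration $\eta$ and a configuration $\o$, with two properties. It vanishes unless $\eta\subset\o$. Whenever $\Phi(\eta,\o)\ne0$, there is a \emph{horizon} $\D\Subset\R^d$ such that $\Phi(\eta,\o')=\Phi(\eta,\o)$ if $\o'_\D=\o_\D$.

The potential has \emph{uniform finite horizons} if $\D$ can be chosen depending only on $\eta$. It is a \emph{vacuum potential} if $\Phi(\eta,\o)=\Phi(\eta)\one\{\eta\subset\o\}$.
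\end{defn}
Vacuum potentials are the usual multi-body potentials of statistical mechanics.

\subsection{Representation via one vacuum potential}
Call a sequence $\D_n\Subset\R^d$ \emph{regular} if, for some $r_n\to\infty$, we have $B_{r_n}\subset\D_n\subset B_{\exp r_n}$ for all large $n$. Growing balls or cubes with any fixed center are regular.

\begin{defn}[Gibbs process for a vacuum potential]
$P$ is \emph{Gibbs for the vacuum potential $\Phi$} if, for $d\bx\otimes P$-almost all $(\bx,\o)$, the local energy
$$h(\bx,\o)=\lim_{n\to\infty}\sum_{\eta\subset\o_{\D_n}}\Phi(\eta\cup\bx)\in(-\infty,\infty]$$
exists along all regular sequences, and $e^{-h}$ is a Papangelou intensity of $P$.
\end{defn}
In that case, removing the points of $\o_\L$ one at a time and using \eqref{GNZ} and \eqref{NZ}, we get $P$-almost surely
\begin{equation}\label{Boltz}
\r_\L(\o)=\r_\L(\o_{\L^c})\exp\Big(-\lim_{n\to\infty}\sum_{\eta\subset\o_{\D_n}:\ \eta\cap\L\ne\emptyset}\Phi(\eta)\Big).
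\end{equation}

\begin{thm}\label{Universal}
There is a real-valued isometry-invariant vacuum potential $\Phi^*$, depending only on $d$ and $(E,F)$, with the following property. A stationary process of finite intensity is Gibbs for $\Phi^*$ if and only if it has a Papangelou intensity.
\end{thm}

The energy that $\Phi^*$ gives to a finite configuration is an average of empirical block entropies. In effect, the potential reads the law of the process off the boundary condition. In particular, Poisson processes of all intensities are Gibbs for $\Phi^*$, although their specific relative entropies are positive.

\subsection{Representation via absolutely-summable energy differences}
The series in \eqref{Boltz} may converge only conditionally, and Theorem~\ref{Universal} excludes processes from which points cannot be removed. Hyperedge potentials overcome both restrictions. A hyperedge outside $\L$ can feel a change in $\L$ through its horizon, so we compare all hyperedges. For real-valued $\Phi$ and configurations $\o,\o'$ that agree outside a bounded set, put
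\begin{equation}\label{Rel}
H(\o'\,|\,\o)=\sum_\eta\big[\Phi(\eta,\o')-\Phi(\eta,\o)\big]
\end{equation}
if the series converges absolutely, and $H(\o'|\o)=+\infty$ otherwise. For a vacuum potential, $H(\o|\o_{\L^c})$ is the usual sum over the $\eta\subset\o$ meeting $\L$.

\begin{defn}[Summable representation]
$\Phi$ \emph{represents $P$ with absolutely-summable differences} if, for every $\L\Subset\R^d$ and $P$-almost every $\o$, the conditional law in $\L$ given $\o_{\L^c}$ is proportional to $e^{-H(\zeta\cup\o_{\L^c}|\o)}\,\Pi_\L(d\zeta)$.
\end{defn}
This is the almost sure counterpart of variation-summability in \cite{BGMMT}.

\begin{thm}\label{Summable}
For a stationary process $P$ the following are equivalent.
\begin{enumerate}
\item $P$ has conditional densities.
\item A translation-invariant potential with uniform finite horizons represents $P$ with absolutely-summable differences.
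\end{enumerate}
The potential can be chosen to live on two-point hyperedges and to be invariant under every isometry preserving $P$. Almost surely, only finitely many hyperedges of non-zero energy meet any bounded set.
\end{thm}

No moment condition is imposed. The value $+\infty$ in \eqref{Rel} is not merely a convention for this potential. For almost all forbidden $\zeta$, the partial sums over hyperedges of diameter at most $L_n$ tend to $+\infty$, along a deterministic sequence $L_n\uparrow\infty$.

\subsection{Absolutely-summable energies and translation invariance}
In \cite{DDG} the energies themselves are summed. Let $\EE_\L(\o)$ be the set of $\eta\subset\o$ such that $\Phi(\eta,\zeta\cup\o_{\L^c})\ne\Phi(\eta,\o)$ for some configuration $\zeta$ in $\L$, and put
\begin{equation}\label{DDGHam}
H_\L(\o)=\sum_{\eta\in\EE_\L(\o)}\Phi(\eta,\o).
\end{equation}
Then $P$ is \emph{Gibbs in the sense of \cite{DDG}} if, for every $\L\Subset\R^d$ and $R_\L$-almost surely, the negative terms of \eqref{DDGHam} are summable and $\r_\L(\o)=e^{-H_\L(\o)}/Z_\L(\o_{\L^c})$ with $0<Z_\L<\infty$. An activity can be absorbed into the one-point terms. Without symmetry, this too can be arranged.

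\begin{prop}\label{NonInv}
Every stationary process with a strictly positive Papangelou intensity is Gibbs in the sense of \cite{DDG} for some potential, not necessarily translation invariant.
\end{prop}

\begin{thm}\label{NoGo}
For every $d\ge1$ and $\e>0$ there are a compact mark space and a stationary process $P$ such that:
\begin{enumerate}
\item the positions form a Poisson process of intensity one;
\item $P$ has a strictly positive Papangelou intensity, and $\E\int|\l((0,\s),\o)-1|\,F(d\s)\le\e$;
\item $P$ is not Gibbs in the sense of \cite{DDG} for any translation-invariant potential.
\end{enumerate}
\end{thm}

Hence the subtraction in \eqref{Rel} cannot be dropped from Theorem~\ref{Summable}. The lattice counterexample of \cite{BGMMT} is quasilocal and excludes summability in the uniform norm. Ours excludes almost sure summability, and we do not claim that it is quasilocal.

\section{Potentials for transformed and rigid processes}\label{Sec4}
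\subsection{The Widom--Rowlinson model under independent spin flip}
Let $E=\{+,-\}$ with $F$ uniform. Start from any stationary Widom--Rowlinson measure, with Papangelou intensity $\l_0$, and flip the marks independently with transition probabilities $p_t$. Applying \eqref{GNZ} at time zero shows that the law at time $t$ has the Papangelou intensity
$$\l_t((x,\s),\o)=\E\Big[\sum_{\s'}\l_0((x,\s'),\o^0)\,p_t(\s',\s)\,\Big|\,\o^t=\o\Big].$$
So Theorems~\ref{Universal} and~\ref{Summable} apply at all times and activities. This includes the high-intensity, short-time regime, in which no quasilocal modification exists on any set of full measure \cite[Table 1]{JK}. The same computation shows that independent thinning preserves the existence of a Papangelou intensity.

\subsection{Processes without a Papangelou intensity}
Theorem~\ref{Summable} also applies when the outside configuration determines the number of points inside. Conditional densities exist for the following unmarked stationary processes.
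\begin{enumerate}
\item Determinantal processes with a Hermitian locally trace class kernel on $L^2(\R^d)$, such as the Ginibre process. Their conditional laws are again determinantal \cite{BQS}, and so have correlation functions.
\item $\mathrm{Sine}_\beta$ for all $\beta>0$. Its conditional laws are finite log-gases in an external field \cite{DHLM}.
\item Any stationary process of finite intensity, for instance a randomly shifted lattice, after i.i.d.\ displacements with a Lebesgue density.
\end{enumerate}
For (3), condition on the original configuration, on which points land outside $\L$, and on where they land. The finitely many remaining points are independent and have densities. Averaging over the extra information preserves absolute continuity.

\subsection{Lattice fields}
Let $S$ be a finite set with at least two elements. A measure on $S^{\Z^d}$ has \emph{finite energy} if, given all other spins, each value at a site almost surely has positive probability. We call it \emph{weakly Gibbs} for a potential if the Hamiltonians, summed over growing cubes, converge to finite limits for almost all boundary conditions and give its conditional probabilities. Absolute convergence is not required here; compare \cite[Definition 2.9 and Remark 2.10]{KLR}.

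\begin{thm}\label{Lattice}
There is a translation-invariant potential on $S^{\Z^d}$ whose translation-invariant weakly Gibbs measures are exactly the translation-invariant measures of finite energy.
\end{thm}

Take a translation-invariant Gibbs measure for an absolutely-summable interaction. Transform it by a kernel which acts independently on disjoint blocks and can produce every image spin. The image has finite energy, because the conditional probabilities of a block are bounded below. Thus Dobrushin's proposal, in its convergent form, succeeds with an invariant potential for all such transformations and at all temperatures.

\section{Proofs}\label{Proofs}
Two of the proofs use \emph{random grids}. Let $\ell_1<\ell_2<\cdots$ be positive integers, each dividing the next. Shift the standard tiling by cubes of side $\ell_1$ by a uniform vector in $[0,\ell_1)^d$. Given the tiling of level $j$, choose uniformly one of the $N_j=(\ell_{j+1}/\ell_j)^d$ translates of the standard tiling of side $\ell_{j+1}$ that it refines. The cubes of level $j$ are called \emph{$j$-blocks}. The law of the grid $\gr$ is translation invariant. The origin is uniformly placed in its $j$-block, and these blocks increase almost surely to $\R^d$.

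\begin{lem}\label{Cesaro}
Let $(\GG_j)$ be a filtration, let $X_j\ge0$ be $\GG_{j+1}$-measurable, and suppose $\sup_j\E[X_j^2|\GG_j]$ is integrable. Then $J^{-1}\sum_{j\le J}(X_j-\E[X_j|\GG_j])\to0$ almost surely, and $\sup_JJ^{-1}\sum_{j\le J}X_j$ is integrable.
\end{lem}
\begin{proof}
The martingale $S_J=\sum_{j\le J}(X_j-\E[X_j|\GG_j])/j$ is bounded in $L^2$. So it converges and has an integrable maximum. The centered average equals $S_J-J^{-1}\sum_{j<J}S_j$, and $\sup_j\E[X_j|\GG_j]$ is integrable by Jensen's inequality.
\end{proof}

In the next proof we average over scales chosen so that each pattern contains all the data used at the previous scale. This device comes from universal prediction \cite{Al92,MYG}. Here the estimators must in addition be the energy differences of one invariant function.

\begin{proof}[Proof of Theorem~\ref{Universal}]
The ``only if'' part holds by definition.

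\medskip
{\bf Step 1: Construction.} Choose increasingly fine finite partitions of $E$ into sets of positive measure which together generate the Borel sets up to $F$-null sets. Let $\ell_1=1$; the other $\ell_j$ are fixed in Step 4. Apply an independent uniform orthogonal map $O$ to the random grid, so that its law is isometry invariant.

Divide each $j$-block into \emph{cells}: products of a subcube of side $2^{-j}$ with an element of the $j$-th partition of $E$. Index the cells by a finite set $I_j$, in the same way in all $j$-blocks. Let $v_i\in(0,1]$ be the measure of cell $i$. The \emph{symbol} of a $j$-block is the vector $a=(a_i)_{i\in I_j}$ of the numbers of points in its cells. Within a given $(j+1)$-block, let $n_a$ count the $j$-blocks with symbol $a$. For finite $\eta$ put
\begin{equation}\label{Uj}
U_j^\gr(\eta)=\sum_{(j+1)\text{-blocks}}\Big(\log\frac{N_j!}{\prod_an_a!}+\sum_an_a\sum_{i\in I_j}\log\frac{v_i^{a_i}}{a_i!}\Big).
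\end{equation}
Empty $(j+1)$-blocks contribute zero.

Insert a point $\bx$ into cell $i$ of a block with symbol $a$, and let $b$ be the new symbol. Then $U^\gr_j$ changes by $-\log g_j$, where
\begin{equation}\label{gj}
g_j=c\,\frac{n_b+1}{n_a},\qquad c=\frac{a_i+1}{v_i}\ge1,
\end{equation}
and the counts are taken before the insertion. This formula defines $g_j=g_j(\gr,\bx,\o)$ for infinite $\o$ as well. Note that $|\log g_j|\le\log N_j+\log c$. In particular the grid average $U_j=\E_\gr U_j^\gr$ is finite. It is also isometry invariant.

Let $J(\eta)$ be the largest $j$ with $\operatorname{diam}\eta\ge2\exp(2\sqrt d\,\ell_{j+1})$, or $1$ if there is none. Define $U(\emptyset)=0$ and
$$U(\eta)=\frac1{J(\eta)}\sum_{j\le J(\eta)}U_j(\eta),\qquad\Phi^*(\eta)=\sum_{\xi\subset\eta}(-1)^{|\eta\sm\xi|}U(\xi).$$

\medskip
{\bf Step 2: Reduction.} Let $P$ be stationary, with intensity $\k<\infty$ and Papangelou intensity $\l$. A fixed open cone contains arbitrarily large balls, so it almost surely contains a point of $\o$. Hence the convex hull of $\o$ is almost surely $\R^d$.

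Let $(\D_n)$ be regular. For large $n$, the point $x$ lies in the convex hull of $\o_{\D_n}$. Adding it then changes neither the diameter nor $J=J(\o_{\D_n})$. Moreover $J\to\infty$ and $\sqrt d\,\ell_{J+1}\le r_n/2$. So for large $n$ the $(J+1)$-block of $x$ lies in $\D_n$, whatever the grid. By M\"obius inversion,
$$\sum_{\eta\subset\o_{\D_n}}\Phi^*(\eta\cup\bx)=U(\o_{\D_n}\cup\bx)-U(\o_{\D_n})=-\E_\gr A_J,\qquad A_J:=\frac1J\sum_{j\le J}\log g_j .$$
By stationarity it remains to show, for $\bx=(0,\s)$ and $F\otimes P$-almost all $(\s,\o)$, that
\begin{equation}\label{Goal}
\E_\gr A_J\to\log\l(\bx,\o)\quad\text{as }J\to\infty.
\end{equation}

\medskip
{\bf Step 3: Two conditional estimates.} Let $\mu$ be the law of independent $\gr$, $\s\sim F$ and $\o\sim P$, and write $\l=\l(\bx,\o)$. Let $\GG_j$ be generated by $O$, the index $i\in I_j$ of the cell of $\bx$, and the symbol $a$ of the $j$-block of the origin. This is a filtration, and $g_j$ is $\GG_{j+1}$-measurable. Its limit determines $(\s,\o)$ up to null sets, because the intensity measure of $P$ is absolutely continuous with respect to $d\bx$. Therefore, almost surely,
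$$M_j:=\E_\mu[\l|\GG_j]\to\l,\qquad D_j:=\E_\mu\big[|\l-M_j|\,\big|\,\GG_j\big]\to0 .$$
For the second limit, use $D_j\le2\E_\mu[|\l-M_k|\,|\,\GG_j]$ for $k\le j$, and let first $j$ and then $k$ tend to infinity. Also $D_j\le2M_j$.

Let $p_a$ be the probability, given $O$, that a $j$-block has symbol $a$. Put $G_j=\{N_jp_a\ge4^jc\}\in\GG_j$. We claim that on $G_j$,
\begin{equation}\label{Key}
\E_\mu\big[|g_j-M_j|\,\big|\,\GG_j\big]\le D_j+2^{1-j}(1+M_j),\qquad\E_\mu[\l/g_j\,|\,\GG_j]\le2 .
\end{equation}

Fix $O,i,a$ and drop the index $j$. By stationarity we may regard the $(j+1)$-block as fixed, and $\bx$ as an independent point in it with law proportional to $d\bx$. Let $a^1,\dots,a^N$ be the symbols of its blocks. Let $\bar\l_y$ be the mean of $\l(\cdot,\o)$ over cell $i$ of block $y$. If $\varphi\ge0$ depends only on the symbols of the other blocks, then \eqref{GNZ} gives
\begin{equation}\label{Cell}
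c\,\E\big[\varphi\,\one\{a^y=b\}\big]=\E\big[\varphi\,\one\{a^y=a\}\bar\l_y\big].
\end{equation}
In particular $M=cp_b/p_a$.

Put $X_y=c\one\{a^y=b\}-M\one\{a^y=a\}$. By \eqref{Cell}, the variables $X_y$ and $\one\{a^y=a\}(\bar\l_y-M)$ have the same conditional expectation given $a^1,\dots,a^{y-1}$. That conditional expectation therefore has $L^1$-norm at most $p_aD$. Subtracting it from $X_y$ leaves martingale differences with second moments at most $\E X_y^2=p_aM(c+M)$. Thus
$$\E|cn_b-Mn_a|\le Np_aD+\sqrt{Np_aM(c+M)} .$$
Conditioning on the block of $\bx$ having symbol $a$ weights $P$ by $n_a/(Np_a)$. So the first expectation in \eqref{Key} is at most
$$\frac{\E|cn_b-Mn_a|+c}{Np_a}\le D+\sqrt{\frac{M(c+M)}{Np_a}}+\frac c{Np_a}.$$
Since $c\ge1$, this gives the first bound on $G_j$.

For the second bound, apply \eqref{Cell} to $\varphi=(n'_a+1)/(n'_b+1)$, where primes denote counts among the blocks other than $y$. This yields
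$$\E\big[\one\{a^y=a\}\bar\l_y/g\big]=\E\big[\one\{a^y=b\}(n_a+1)/n_b\big].$$
The sum over $y$ is at most $Np_a+1$. Dividing by $Np_a$ completes the proof of \eqref{Key}.

\medskip
{\bf Step 4: Choice of the scales.} Let $v=\min_{i\in I_j}v_i$ and $K\ge1$. A $j$-block has more than $K$ points with probability at most $\k\ell_j^d/K$. There are at most $(K+1)^{|I_j|}$ symbols with at most $K$ points, and for them $c\le(K+1)/v$. Hence
$$\mu(G_j^c)\le\frac{\k\ell_j^d}K+\frac{4^j(K+1)^{|I_j|+1}}{vN_j}.$$
Take $K+1=N_j^{1/(|I_j|+2)}$, with $N_j$ large. We have $\E_\mu(\log c)^2\le\E_\mu c\le(1+\k\ell_j^d)/v$. So the Cauchy--Schwarz inequality gives
$$\E_\mu\big[(1+|\log g_j|)\one_{G_j^c}\big]\le C_j(1+\k)(1+\log N_j)N_j^{-1/(2|I_j|+4)},$$
where $C_j$ depends neither on $N_j$ nor on $P$. Choose $\ell_{j+1}$ so that the right-hand side is at most $(1+\k)2^{-j}$. This choice does not depend on $P$. Now $G_j$ almost surely holds for all large $j$, and $\sum_j|\log g_j|\one_{G_j^c}$ is $\mu$-integrable.

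\medskip
{\bf Step 5: Convergence.} Consider first $X_j=\one_{G_j}\log^+g_j$. By \eqref{Key}, $\E_\mu[g_j|\GG_j]\le4(1+M_j)$ on $G_j$. Since $(\log^+t)^2\le t$, we get
$$\E_\mu[X_j^2|\GG_j]\le2\log^2(1+\sup_kM_k)+8 .$$
This is integrable, because $\mu(\sup_kM_k>t)\le\k/t$. As $\log^+$ is Lipschitz, \eqref{Key} also gives $\E_\mu[X_j|\GG_j]\to\log^+\l$. By Lemma~\ref{Cesaro}, the Ces\`aro means of $X_j$ converge almost surely to $\log^+\l$, and their supremum is $\mu$-integrable.

Next let $Y_j=\one_{G_j}\log^-g_j$ and $K>0$. The function $K\wedge\log^-$ is bounded and Lipschitz. In the same way, the means of $K\wedge Y_j$ converge $\mu$-almost surely to $K\wedge\log^-\l$. On $\{\l=0\}$ the means of $Y_j$ therefore tend to infinity.

On $\{\l>0\}$ we use the probability measure $\nu=\l\mu/\k$. By \eqref{Key}, $\E_\nu[M_j/g_j|\GG_j]\le2$ on $G_j$. Consequently
$$\E_\nu[Y_j^2|\GG_j]\le2(\log^-\inf_kM_k)^2+4,\qquad\E_\nu[(Y_j-K)^+|\GG_j]\le2e^{-K}/M_j .$$
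Stopping $M_k$ when it first falls below $t$ shows that $\nu(\inf_kM_k<t)\le t/\k$. So Lemma~\ref{Cesaro} applies under $\nu$, both to $Y_j$ and to $(Y_j-K)^+$. The means of $(Y_j-K)^+$ have upper limit at most $2e^{-K}/\l$. Letting $K\to\infty$, the means of $Y_j$ converge $\nu$-almost surely to $\log^-\l$. Their supremum is $\nu$-integrable.

Together with Step 4, this shows that $A_J\to\log\l$ $\mu$-almost surely. Recall that $\l$ does not depend on $\gr$. By Fubini's theorem, for almost every $(\s,\o)$ we have $\E_\gr\sup_JA_J^+<\infty$, and also $\E_\gr\sup_JA_J^-<\infty$ if $\l>0$. Thus \eqref{Goal} follows from dominated convergence if $\l>0$, and from Fatou's lemma if $\l=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lattice}]
Finite Hamiltonians give positive conditional probabilities, so finite energy is necessary.

For the converse, fix a symbol $0\in S$ and view a spin configuration as the marked set of its non-zero sites. Use a random grid of $\Z^d$, without rotation. Let the symbol of a block be its spin pattern, and keep only the first term in \eqref{Uj}. An index $i$ now consists of a site of the block and a spin $s\ne0$. Inserting $s$ at an empty site gives \eqref{gj} with $c=1$.

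Let $P$ be translation invariant with finite energy. Under $\mu$, take $s$ uniform, condition $\o$ on $\o_0=0$, and put $\l=P(s|\o_{\{0\}^c})/P(0|\o_{\{0\}^c})$. Then $\l>0$ and $\k:=\E_\mu\l\le1/P(\o_0=0)$. Identity \eqref{Cell} holds by the definition of conditional probability. In Step 4 we now have
$$|\log g_j|\le\log N_j,\qquad\mu(G_j^c)\le\frac{4^j|S|^{\ell_j^d}}{N_jP(\o_0=0)},$$
so the scales can again be chosen independently of $P$. Steps 2, 3 and 5 are unchanged.

By finite energy, the local energy converges to $-\log\l$ simultaneously for all finite modifications of almost every $\o$. Inserting the non-zero spins of $\L$ one at a time gives the Hamiltonians and the conditional probabilities.
\end{proof}

For Theorem~\ref{Summable} we average finite-volume energies over translates, as in Sullivan's theorem \cite{Su73,BGMMT}. Tail bounds for likelihood ratios take the place of continuity. The energy is then stored on pairs of points so rare that a local change is unlikely to create or destroy one.

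\begin{proof}[Proof of Theorem~\ref{Summable}]
Clearly (2) implies (1), so assume (1). Then $P_\D$ has a density $f_\D$ with respect to $\Pi_\D$ for all $\D\Subset\R^d$. Average $f_{B_r}$ over the compact group of orthogonal maps preserving $P$, and obtain $f_{B_r(u)}$ from it by translation. Everything constructed below then has the symmetries of $P$.

Let $Q_\L$ be the law of $(\o,\o')$, where $\o\sim P$ and $\o'=\zeta\cup\o_{\L^c}$ with an independent $\zeta\sim\Pi_\L$. Thus $\o'\sim R_\L$. Write $\delta\varphi=\varphi(\o')-\varphi(\o)$, and put
$$c=-\delta\log\r_\L,\qquad c_\D=-\delta\log f_\D .$$
Both take values in $(-\infty,\infty]$ almost surely. We must achieve $H(\o'|\o)=c$, $Q_\L$-almost surely.

\medskip
{\bf Step 1: Likelihood ratios.} Fix $\L$, and let $\r=\r_\L$ and $\r^\D=\E_{R_\L}[\r|\FF_\D]$. For any $\D\Subset\R^d$ we have $f_\D=\r^\D f_{\D\sm\L}$, so $c_\D=-\delta\log\r^\D$. For $\D\supset B_s$,
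$$\|\r^\D-\r\|_{L^1(R_\L)}\le2\|\r^{B_s}-\r\|_{L^1(R_\L)} .$$
By martingale convergence and $P\ll R_\L$, it follows that $c_\D\to c$ in probability as $s\to\infty$, uniformly over $\D\supset B_s$.

For every $\D$ we have $P(\r^\D<1/t)\le1/t$ and $R_\L(\r^\D>t)\le1/t$. So the negative parts $c_\D^-$ have exponential tails, uniformly in $\D$. Let $\Gamma_K=\{\r(\o)\le K,\ \r(\o')\ge1/K\}$; these events exhaust $\{c<\infty\}$. Since $P=\r R_\L$, the same two bounds give
$$Q_\L\big(\Gamma_K,\ \r^\D(\o)>t\big)\le K/t,\qquad Q_\L\big(\Gamma_K,\ \r^\D(\o')<1/t\big)\le K/t .$$
So $|c_\D|\one_{\Gamma_K}$ also has uniform exponential tails. Therefore, for all $K$ and $A$, the expectations
\begin{equation}\label{UI}
\E\big[|c_\D-c|;\,\Gamma_K\big]\quad\text{and}\quad\E\big[A-c_\D\wedge A;\,c=\infty\big]
\end{equation}
are bounded over all $\D\Subset\R^d$. They tend to zero as $s\to\infty$, uniformly over $\D\supset B_s$.

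\medskip
{\bf Step 2: Energy densities.} Let $\chi_r=\one_{B_r}/|B_r|$, and let $\tau_M$ denote truncation to $[-M,M]$. Put
$$h_{r,M}(u,\o)=-|B_r|^{-1}\tau_M\big(\log f_{B_r(u)}(\o)\big).$$
We claim that, as first $M\to\infty$ and then $r\to\infty$, in $Q_\L$-probability,
\begin{equation}\label{Dens}
\|\delta h_{r,M}-c\chi_r\|_{L^1(du)}\to0\ \text{ on }\{c<\infty\},\qquad\int\delta h_{r,M}\,du\to\infty\ \text{ on }\{c=\infty\}.
\end{equation}
Let $\L\subset B_s$. The ball $B_r(u)$ contains $B_s$ if $|u|\le r-s$, and it misses $\L$ if $|u|>r+s$. The remaining $u$ have volume $o(|B_r|)$. Hence \eqref{UI} proves \eqref{Dens} with $c_{B_r(u)}/|B_r|$ in place of $\delta h_{r,M}(u)$. Finally, $\delta h_{r,M}(u)$ lies between $0$ and $c_{B_r(u)}/|B_r|$, and converges to the latter as $M\to\infty$. Dominated convergence and Fatou's lemma give the claim.

\medskip
{\bf Step 3: Rare pairs.} For a Borel set $D\subset(0,\infty)$, a \emph{$D$-pair} is a two-point set whose distance lies in $D$. We claim that, given $L'$, $n$ and $\e>0$, there are $L$ and $D\subset(L',L]$ with
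\begin{equation}\label{Rare}
P(\o\text{ has no $D$-pair})+\sum_{k=1}^nQ_{B_k}(\text{a $D$-pair of $\o$ or $\o'$ meets }B_k)<\e .
\end{equation}
Since $\o$ is almost surely infinite, we can choose $L$ so that it has an $(L',L]$-pair with probability greater than $1-\e/2$. On this event it has infinitely many such pairs, by stationarity. Their distances are distinct, since $P_\D\ll\Pi_\D$.

Cut $(L',L]$ into $m$ equal intervals, and include each in $D$ independently with probability $p$. Only finitely many pairs of length at most $L$ meet $B_n$. So the mean of the sum in \eqref{Rare} tends to zero as $p\to0$, uniformly in $m$. For fixed $p$, the mean of the first term is below $\e/2$ once $m$ is large. Hence some realization of $D$ satisfies \eqref{Rare}.

\medskip
{\bf Step 4: Induction.} Write $m(\eta)$ for the midpoint of a pair $\eta$. Suppose $\Phi$ has been defined on pairs of length at most $L_{n-1}$, with horizons $B_{b_{n-1}}(m(\eta))$. We start from $L_0=b_0=0$. Put
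$$e_{n-1}(\o)=\sum_{\operatorname{diam}\eta\le L_{n-1}}\Phi(\eta,\o)\,\mathrm{Dirac}_{m(\eta)},\qquad S_{n-1}=\sum_{\operatorname{diam}\eta\le L_{n-1}}\delta\Phi(\eta,\cdot).$$
The signed measure $\delta e_{n-1}$ has finitely many atoms and total mass $S_{n-1}$. Hence $\|\chi_r*\delta e_{n-1}-S_{n-1}\chi_r\|_1\to0$ as $r\to\infty$.

By this and \eqref{Dens}, we can choose $r_n$ and $M_n$ so that, with $h_n=h_{r_n,M_n}$, the following hold with $Q_{B_k}$-probability at least $1-2^{-n}$ for each $k\le n$:
\begin{equation}\label{Good}
\begin{gathered}
\|\chi_{r_n}*\delta e_{n-1}-S_{n-1}\chi_{r_n}\|_1\le2^{-n},\\
\|\delta h_n-c\chi_{r_n}\|_1\le2^{-n}\ \text{ if }c<\infty,\qquad\int\delta h_n\,du\ge n\ \text{ if }c=\infty .
\end{gathered}
\end{equation}
The energy still to be distributed is
$$t_n(u,\o)=h_n(u,\o)-(\chi_{r_n}*e_{n-1}(\o))(u).$$
It is locally bounded in $u$, and depends only on $\o$ in $B_{r_n+b_{n-1}}(u)$.

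By Step 3, choose $L_n\ge n$, a set $D_n\subset(L_{n-1},L_n]$ and a radius $s$ so that, with $Q_{B_k}$-probability at least $1-2^{-n}$ for each $k\le n$,
\begin{equation}\label{Anch}
\text{$\o$ has a $D_n$-pair in $B_s$, and no $D_n$-pair of $\o$ or $\o'$ meets $B_k$.}
\end{equation}
Let $s_n=s+n+r_n+b_{n-1}$, and let $K_n(u,\o)$ be the number of $D_n$-pairs of $\o$ with midpoint in $B_{s_n}(u)$. For a $D_n$-pair $\eta\subset\o$ define
$$\Phi(\eta,\o)=\int_{B_{s_n}(m(\eta))}\frac{t_n(u,\o)}{K_n(u,\o)}\,du .$$
All other pairs with length in $(L_{n-1},L_n]$ get energy zero. We can take $b_n=2s_n+L_n$. This completes the induction, and the horizons are uniform.

\medskip
{\bf Step 5: Representation.} First let $\L=B_k$. By the Borel--Cantelli lemma, \eqref{Good} and \eqref{Anch} hold almost surely for all large $n$. In particular, only finitely many hyperedges of non-zero energy meet $B_k$.

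For such $n$, the configurations $\o$ and $\o'$ have the same $D_n$-pairs, and $K_n\ge1$ wherever $\delta t_n\ne0$. Therefore
$$S_n=S_{n-1}+\int\delta t_n\,du=\int\delta h_n\,du,\qquad\sum_{D_n\text{-pairs }\eta}|\delta\Phi(\eta,\cdot)|\le\|\delta t_n\|_1 .$$
If $c=\infty$, then $S_n\to\infty$, and so $H(\o'|\o)=\infty$. If $c<\infty$, then for large $n$ we have $|S_n-c|\le2^{-n}$ and
$$\|\delta t_n\|_1\le2^{-n}+|c-S_{n-1}|+2^{-n}\le4\cdot2^{-n}.$$
Each level contributes finitely many non-zero terms to \eqref{Rel}. So the series converges absolutely, with sum $c$.

Now let $\L\subset B_k$ be arbitrary and $(\o,\o')\sim Q_\L$. Draw $\o''$ from the conditional law of $P$ given $\o_{B_k^c}$, conditionally independently. The laws of $(\o'',\o)$ and $(\o'',\o')$ are absolutely continuous with respect to $Q_{B_k}$, and the series for $H(\o|\o'')$ converges absolutely. Subtracting term by term gives
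$$H(\o'|\o)=H(\o'|\o'')-H(\o|\o'')=-\delta\log\r_{B_k}.$$
This equals $-\delta\log\r_\L$. Indeed, $\r_{B_k}=\r_\L\,dR_\L/dR_{B_k}$, and the last factor is $\FF_{\L^c}$-measurable and $R_\L$-almost surely positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{NonInv}]
We telescope around the origin, in the spirit of \cite{Ko74}. By \eqref{NZ}, $P$ is equivalent to $R_\L$, so we can take all $f_\D$ positive and finite. The empty configuration is an atom of $\Pi_\L$. Hence Step 1 above shows that, as $r\to\infty$,
\begin{equation}\label{Tel}
\log\frac{f_{B_r}(\o)}{f_{B_r}(\o_{\L^c})}\to\log\frac{\r_\L(\o)}{\r_\L(\o_{\L^c})}\qquad\text{in $P$-probability.}
\end{equation}
Choose $r_n\uparrow\infty$ so that, for $r=r_n$ and $\L\in\{B_n,B_{n+1}\}$, the error exceeds $2^{-n}$ with probability at most $2^{-n}$. Let $T_1=-\log f_{B_{r_1}}$ and $T_n=-\log(f_{B_{r_n}}/f_{B_{r_{n-1}}})$ for $n\ge2$.

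Give the energy $T_n(\o)-T_n(\o_{B_n^c})$ to the set of the $2n$ points nearest to the origin. Give the energy $T_n(\o_{B_n^c})$ to the set of the $2n+1$ points outside $B_n$ nearest to the origin. Ties are broken lexicographically. These terms have finite horizons.

The terms of the first kind are almost surely absolutely summable, by the Borel--Cantelli lemma. Those of the second kind do not belong to $\EE_\L(\o)$ once $\L\subset B_n$. Hence \eqref{DDGHam} converges absolutely, and
$$H_\L(\o)-H_\L(\o_{\L^c})=\sum_n\big(T_n(\o)-T_n(\o_{\L^c})\big).$$
By \eqref{Tel}, this equals $-\log(\r_\L(\o)/\r_\L(\o_{\L^c}))$.
\end{proof}

The proof of Theorem~\ref{NoGo} rests on a constraint on the interaction of two distant points. Fix a potential $\Phi$ and radii $R\le R'$. Call a pair $(\o,x)$, with $x\in\R^d$, \emph{tame} if
\begin{itemize}
\item[(a)] the sum of $|\Phi(\eta,\o)|$ over $\eta\in\EE_{B_1(x)}(\o)$ with $\eta\not\subset B_R(x)$ is at most $1/10$;
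\item[(b)] $B_{R'}(x)$ is a horizon for every $\eta\subset\o_{B_R(x)}$ with $\Phi(\eta,\o)\ne0$.
\end{itemize}
Given $\o$ and two further points $\bx,\by$, consider the four pairs
\begin{equation}\label{Cycle}
\begin{aligned}
(\o^0,x^0)&=(\o,x),&(\o^1,x^1)&=(\o\cup\bx,y),\\
(\o^2,x^2)&=(\o\cup\bx\cup\by,x),\qquad&(\o^3,x^3)&=(\o\cup\by,y).
\end{aligned}
\end{equation}
With indices modulo $4$, the configurations $\o^i$ and $\o^{i+1}$ differ exactly at $x^i$.

\begin{lem}\label{Square}
Suppose that $|x-y|>2R'$, that the four pairs are tame, and that all $\Phi(\eta,\o^i)$ are finite. Then
$$\sum_\eta\Big|\sum_{i=0}^3(-1)^i\Phi(\eta,\o^i)\Big|\le\frac25 .$$
\end{lem}
\begin{proof}
Fix $\eta$. Put $\varphi_i=\Phi(\eta,\o^i)$ and $t_i=|\varphi_i|\,\one\{\varphi_i\ne\varphi_{i+1},\ \eta\not\subset B_R(x^i)\}$. By (a), it suffices to show $|\sum_i(-1)^i\varphi_i|\le\sum_it_i$.

Suppose first that $\eta$ lies in neither $B_R(x)$ nor $B_R(y)$. If all $\varphi_i$ agree, there is nothing to prove. Otherwise split the cycle into maximal arcs on which $\varphi_i$ is constant. An arc ending at $i$ contributes at most $|\varphi_i|=t_i$ to the alternating sum.

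Suppose next that $\eta\subset B_R(x)$, so that $\eta\not\subset B_R(y)$. Let $i\in\{1,3\}$. If $\varphi_{i+1}\ne0$, then (b) for $(\o^{i+1},x)$ gives $\varphi_i=\varphi_{i+1}$. If $\varphi_{i+1}=0$, then $|\varphi_i-\varphi_{i+1}|=t_i$. Adding the bounds for $i=1$ and $i=3$ gives the claim. The case $\eta\subset B_R(y)$ is the same with $i\in\{0,2\}$.
\end{proof}

We now build a process in which two distant points can interact strongly while each of the four pairs \eqref{Cycle} looks typical.

\begin{proof}[Proof of Theorem~\ref{NoGo}]
Constants in $O(\cdot)$ are absolute. We may assume that $1/\e$ is a large integer, and prove (2) with $O(\e)$ in place of $\e$. Put $k_n=2^n/\e$, so that $\sum_{n\ge1}1/k_n=\e$.

\medskip
{\bf Step 1: Construction.} A mark consists of independent \emph{layers} $n=1,2,\dots$. We describe layer $n$, writing $k=k_n$ and $V=V_n=\ell_n^d$, with $\ell_n$ chosen below. Put
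$$q=e^{-1-k}/k!,\qquad M=\lceil V/(k^2q)\rceil .$$
The layer is a word of length $M$. Its letters are independent and equal $\mathsf A$ with probability $1/V$, $\mathsf C$ with probability $k/V$, and $0$ otherwise. The product over all layers defines $(E,F)$.

For a finite configuration $\xi$, the \emph{state} of an index $t\le M$ is the pair formed by the numbers of points whose $t$-th letter is $\mathsf A$ and $\mathsf C$, respectively. Call $t$ \emph{active} if its state is $(k,0)$, and let $T(\xi)$ count the active indices. Put
$$w_n(\xi)=\frac{1+\frac12(-1)^{T(\xi)}}{z_n(|\xi|)}\in[\tfrac13,3],$$
where $z_n(N)$ is the mean of the numerator for $N$ independent marks.

Let $V\to\infty$ with $k$ fixed. Uniformly in $|N-V|\le2V^{2/3}$, the state of an index for $N$ independent marks converges in law to independent Poisson variables with means $1$ and $k$. The states $(k,0)$, $(k-1,0)$ and $(k-1,1)$ have limiting probabilities $q$, $kq$ and $k^2q$. So we can choose $\ell_n$, a multiple of $\ell_{n-1}$, with $V_n\ge k_n^3$ and $V_n\ge k_nV_{n-1}$, such that the following hold for all these $N$ and independent marks.
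\begin{itemize}
\item[(i)] Adding a point changes the set of active indices with probability at most $4/k$. Indeed, the expected number of changes tends to $(2k+1)/k^2$.
\item[(ii)] $|z_n(N)-1|\le1/k$. Indeed, the indices are independent and $Mq\to\infty$.
\item[(iii)] Each of the following binomial variables has mean at least $1/2$:
\begin{itemize}
\item[] $Z_0$, the number of indices in state $(k-1,0)$;
\item[] $Z_1$, the number of indices in state $(k,0)$;
\item[] $Z_2$, the number of indices in state $(k,1)$ at which a given point has letter $\mathsf A$;
\item[] $Z_3$, the number of indices in state $(k-1,1)$ at which a given point has letter $\mathsf C$.
\end{itemize}
Indeed, the means are asymptotic to $V/k$, $V/k^2$, $1$ and $1$. In particular $\E(Z_i/\E Z_i)^2\le3$.
\end{itemize}

Let $\gr$ be a random grid with sides $\ell_n$. Define $P_\gr$ as follows. The positions are Poisson with intensity one. Given the positions, the layer-$n$ words in each $n$-block have density $w_n$ with respect to independent words, independently over blocks and layers. The process $P=\E_\gr P_\gr$ is stationary and satisfies (1). Its Palm distribution $P^0$ is obtained by adding a position at the origin before drawing the marks.

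\medskip
{\bf Step 2: The Papangelou intensity.} Let $\xi_n$ be the part of $\o$ in the $n$-block of $x$, and put $r_n(\bx,\o)=w_n(\xi_n\cup\bx)/w_n(\xi_n)$. Call this block \emph{typical} if $||\xi_n|-V_n|\le V_n^{2/3}$. By Chebyshev's inequality, it is atypical with probability at most $1/k_n$.

Fix the grid and the positions, and let the mark of $\bx$ be independent with law $F$. The $r_n$ are then independent, have mean one and lie in $[1/9,9]$. For typical blocks, (i) and (ii) give
\begin{equation}\label{Kak}
\E|r_n-1|=O(1/k_n).
\end{equation}
Kakutani's theorem \cite{Ka48} says that two product measures with equivalent factors, of relative densities $r_n$, are equivalent if $\sum_n\E(\sqrt{r_n}-1)^2<\infty$, and that the density is then $\prod_nr_n$. Almost surely all but finitely many of the blocks are typical, so the theorem applies. With Mecke's formula for the positions, it shows that $P_\gr$ has the Papangelou intensity
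$$\l_\gr=\prod_nr_n\in(0,\infty),\qquad\text{with}\quad\E|\l_\gr-1|=O(\e).$$

Hence $P$ has a strictly positive Papangelou intensity $\l$. We check that $\l=\l_\gr$ almost everywhere under $d\bx\otimes P_\gr$, for almost every $\gr$. Let $\varphi$ be a bounded local function that uses only the first $n$ layers. Under $P_\gr$, these layers and the positions are i.i.d.\ over $n$-blocks. So the averages of the translates of $\varphi$ along $\ell_n\Z^d$ converge almost surely to $P_\gr(\varphi)$. Thus $P_\gr$ is almost surely a function of $\o$, and this function does not change when a point is added. Multiplying the test function in \eqref{GNZ} by functions of it shows that $\l$ is a Papangelou intensity of almost every $P_\gr$. This proves (2).

\medskip
{\bf Step 3: Strongly interacting points.} Fix $n\ge2$. Draw $\gr$, let $W$ be the $n$-block of the origin, and let $x,y$ be independent and uniform in $W$. Draw $\o\sim P_\gr$ and independent marks for $x$ and $y$. Keep only the event that all blocks of $x$ and $y$, at all levels, are typical.

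Now redraw the layer-$n$ words of $\o_W$, $\bx$ and $\by$. Choose $t\le M$ uniformly. At index $t$, give the letter $\mathsf A$ to $\bx$ and to $k-1$ uniformly chosen points of $\o_W$, the letter $\mathsf C$ to $\by$, and $0$ to all other points. At the other indices use independent letters with their original law.

This defines a measure $Q_n$ of mass $1-O(\e)$. Given $\gr$, it is absolutely continuous with respect to $P_\gr\otimes d\bx\otimes d\by$. We claim that, outside a set of $Q_n$-measure $O(\e)$,
\begin{equation}\label{Big}
\big|\log\l(\bx,\o)-\log\l(\bx,\o\cup\by)\big|\ge\log3-O(\e)>\tfrac12 .
\end{equation}
By Step 2, the difference is $\sum_m\log(r_m(\bx,\o)/r_m(\bx,\o\cup\by))$. The layers $m<n$ contribute nothing unless $x$ and $y$ share an $(n-1)$-block, which has probability at most $1/k_n$. By (i) and (ii), a layer $m>n$ contributes $O(1/k_m)$, except with probability $O(1/k_m)$.

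In layer $n$, the index $t$ has the states $(k-1,0)$, $(k,0)$, $(k,1)$, $(k-1,1)$ in $\o^0,\dots,\o^3$. So it is active only in $\o^1$. By (i), every other index is active in all four configurations or in none, except on an event of probability $O(1/k_n)$. Off this event, layer $n$ contributes $\pm\log3+O(1/k_n)$. This proves \eqref{Big}.

\medskip
{\bf Step 4: The four pairs look typical.} Let $\mathcal B$ be a universally measurable set of pairs $(\o,x)$ that is invariant under simultaneous translations. Suppose that $(\o,0)\in\mathcal B$ has probability at most $\beta$ under both $P$ and $P^0$. We claim that, for all $n$ and $i$,
\begin{equation}\label{Typ}
Q_n\big((\o^i,x^i)\in\mathcal B\big)\le O(\e)+6\sqrt\beta .
\end{equation}

We compare with two reference laws. In the first, the location is uniform in $W$ and the configuration has law $P_\gr$. In the second, the location is also added as a position before the marks are drawn. Moving the origin to a uniform point of $W$ preserves the law of $\gr$. So $\mathcal B$ has probability at most $\beta$ under both reference laws. We use the first for $i=0,1$ and the second for $i=2,3$.

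Consider all marks of $\o^i$ other than the layer-$n$ words in $W$. By \eqref{Kak}, applied at most twice, their conditional law is within total variation $O(\e)$ of the law that the rule for $P_\gr$ assigns to the positions of $\o^i$. Replace it by the latter, at a cost of $O(\e)$.

For $i=0,3$ the positions already have the reference law. For $i=1,2$ there is one extra uniform position in $W$, namely $x$ or $y$ respectively, and the pair $(\o^i,x^i)$ does not record which one it is. Adding an unlabeled uniform point to a Poisson process in $W$ has density $N'/V$, where $N'$ is the resulting number of points. For typical $W$ this density is at most $2$. Given the positions, the extra point is uniform among these $N'$ points.

Consequently, given the positions and $x^i$, the letters at index $t$ are uniform among all the arrangements counted by $Z_i$. These arrangements are equally likely for independent words, and $t$ is uniform. So the layer-$n$ words in $W$ have density $Z_i/\E Z_i$ with respect to independent words.

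The total density with respect to the reference law is thus at most $2Z_i/(w_n\E Z_i)$, and it vanishes unless the number of points is in the range covered by (iii). Its second moment is at most $4\cdot3\cdot3=36$. The Cauchy--Schwarz inequality gives \eqref{Typ}.

\medskip
{\bf Step 5: Contradiction.} Suppose $P$ is Gibbs in the sense of \cite{DDG} for a translation-invariant $\Phi$. Then $H_\L<\infty$ holds $P$-almost surely, so \eqref{DDGHam} converges absolutely. Since $\EE_\L$ increases with $\L$, this holds for all $\L$ at once, on a translation-invariant set of full measure. That set also has full $P^0$-measure, and all energies are finite on it.

A hyperedge whose energy does not depend on the configuration in $\L$ contributes nothing to energy differences. Since $\l>0$, it follows that almost everywhere
$$-\log\l(\bx,\o)=\sum_\eta\big[\Phi(\eta,\o\cup\bx)-\Phi(\eta,\o)\big].$$
So the left-hand side of \eqref{Big} is at most the sum in Lemma~\ref{Square}.

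Choose first $R$ and then $R'$ so that $(\o,0)$ is tame with probability at least $1-\e^2$ under both $P$ and $P^0$. Tameness is universally measurable, compare \cite[Remark 2.1]{DDG}, and it is translation invariant because $\Phi$ is. By \eqref{Typ}, all four pairs are tame outside a set of $Q_n$-measure $O(\e)$, for every $n$.

Finally take $n$ so large that $Q_n(|x-y|\le2R')\le\e$. For small $\e$, both \eqref{Big} and the conclusion of Lemma~\ref{Square} hold on a set of positive measure. This gives $1/2<2/5$, a contradiction.
\end{proof}

\end{document}
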